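# A short proof of the 2/5-approximation for max-min allocation with identical submodular valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer (2026) proved that a greedy algorithm is a 2/5-approximation for max-min allocation when all players share one monotone submodular valuation. We give a short, self-contained proof. Recording each item's marginal gain turns a run of the algorithm into a way of putting numbers into bins, and one price function then proves the bound. The same argument gives 2/5 under a global matroid constraint.

## 1. Introduction

We are given $m$ players, a set $J$ of $n$ items, and a value oracle for a monotone submodular function $f:2^J\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. Write $f(j\mid S)=f(S\cup\{j\})-f(S)$, so that $f(j\mid S)\ge f(j\mid T)\ge 0$ whenever $S\subseteq T$. The task is to partition $J$ into bundles $A_1,\dots,A_m$ maximizing $\min_p f(A_p)$. Let $\mathrm{OPT}$ be the optimal value.

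**Theorem 1 (Boehmer [3]).** *A deterministic polynomial-time algorithm finds an allocation in which every bundle has value at least $\frac25\mathrm{OPT}$.*

**Previous results.** Krause, Rajagopal, Gupta and Guestrin [9] gave the first constant ratio. Work on maximin shares then gave about $0.21$ (Barman and Krishnamurthy [1]), $1/3$ (Ghodsi et al. [6]) and $10/27$ (Ben Uziahu and Feige [2]). Beating $1-1/e$ by any constant is NP-hard [8].

To my knowledge, $2/5$ is still the best ratio (it is the one quoted in [4]), and the proof in [3] is the only one. That proof takes a minimal counterexample and uses Hall's theorem to match greedy bundles with optimal bundles. It then builds a reallocation digraph, excludes certain arcs by modifying the valuation and rerunning the algorithm, and finishes with a charging argument on the digraph.

**What is new.** We prove Theorem 1 with the same greedy algorithm and none of those steps. They are replaced by Lemma 2, an elementary statement about numbers. The proof uses no outside result. There are two by-products:

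- The algorithm needs only $O(n^3)$ value queries, with no assumption on the bit size of the values.
- The ratio $2/5$ also holds if the set of allocated items must be independent in a matroid (Theorem 4). For the special case of a cardinality constraint, [3] obtained $1/3$.

**What is borrowed.** Besides the algorithm, we use two observations from [3]. Greedy gains dominate the marginal values of an unsatisfied player, and a bundle with three or more items cannot overshoot by much. Both are proved below. Pricing items by size is the classical weighting technique of bin packing [7].

## 2. A lemma about numbers

In this section each item has a nonnegative *size*. The size of a set or bin is the sum of the sizes of its items.

**Lemma 2.** *Items are put into $m$ bins in order of non-increasing size. The first $m$ items go into different bins, and an item is only ever added to a bin of current size less than $2$. If there are $m$ disjoint sets of items, each of size at least $3$, then every bin ends with size at least $2$.*

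**Proof.** Let $\beta$ be the size of the $m$-th item. In each bin, the first item has size at least $\beta$ and the others have size at most $\beta$. Let $\delta$ be the point of $[0,\frac12]$ nearest to $\beta-1$, and put $W=3-2\delta\ge2$. An item of size $x$ *costs*

$$
\pi(x)=\begin{cases}
x & \text{if } x\le 1,\\
\text{the point of } [1,\,W-1] \text{ nearest to } x-\delta & \text{if } 1<x<2,\\
W & \text{if } x\ge 2.
\end{cases}
$$

The cost of a set is the sum of the costs of its items. Note that

$$\min(x,1)\le\pi(x)\le \min(x,\,W-1)\qquad\text{for } x<2. \tag{1}$$

**(a) Every set of size at least $3$ costs at least $W$.** We may assume that all its items have size less than $2$.

- If some item costs $W-1$, the others have total size more than $1$. By (1) they cost at least $1$ in total.
- If three items have size more than $1$, they cost at least $3\ge W$.
- Otherwise, at most two items cost less than their size, each by at most $\delta$. So the set costs at least $3-2\delta=W$.

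**(b) Every bin costs at most $W$.** This is clear for a bin with one item. In any other bin, the first item has size less than $2$, and hence so do all its items.

- Suppose the bin has two items. The first costs at most $W-1$. The second costs at most $1$: either $\delta<\frac12$ and its size is at most $\beta\le1+\delta$, or $\delta=\frac12$ and $W-1=1$.
- Suppose the bin has at least three items, the first of size $a$ and the last of size $z$. The bin has size less than $2+z$. Its first two items have total size less than $2$, so $a+z<2$. If $\delta=0$, then $z\le a$ gives $z<1$, and the bin costs less than $3=W$. If $\delta>0$, then $a\ge\beta\ge1+\delta$, so $z<1-\delta$ and $\pi(a)\le a-\delta$. The bin then costs less than $2+z-\delta<W$.

By (a), all the items together cost at least $mW$. By (b), every bin therefore costs exactly $W\ge2$. By (1), a bin of size less than $2$ would cost less than $2$. ∎

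## 3. Proof of Theorem 1

The following is the truncated greedy algorithm of [3].

> **Greedy($\tau$).** Start with $m$ empty bundles. Call a bundle *open* if its value is less than $\tau$. While there are an unallocated item and an open bundle, choose such an item $j$ and bundle $A_p$ maximizing the *gain* $f(j\mid A_p)$, and add $j$ to $A_p$. Break ties in favour of empty bundles. The run *succeeds* if no bundle is open at the end.

**Proposition 3.** *Greedy($\tau$) succeeds whenever $0\le\tau\le\frac25\mathrm{OPT}$.*

**Proof.** The case $\tau=0$ is trivial, so scale $f$ and $\tau$ to make $\tau=2$ and $\mathrm{OPT}\ge5$. Suppose that some final bundle $Q$ has $f(Q)<2$. Then every item was allocated.

Define the size $x_j$ of item $j$ to be its gain when it was allocated. The size of each bundle then equals its value at all times. Gains never increase during the run, because marginal values can only fall and the set of choices can only shrink. The first $m$ items go to different bundles, because an empty bundle offers every item its largest possible gain. So the run fills the bundles as in Lemma 2.

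When $j$ was allocated, it could have been added to the open bundle that later grew into $Q$. Hence $x_j\ge f(j\mid Q)$. Each of the $m$ bundles $O$ of an optimal allocation therefore has size

$$\sum_{j\in O}x_j\ \ge\ \sum_{j\in O}f(j\mid Q)\ \ge\ f(O\cup Q)-f(Q)\ >\ 5-2=3.$$

Lemma 2 gives $f(Q)\ge2$, a contradiction. ∎

It remains to deal with the fact that $\tau^*=\frac25\mathrm{OPT}$ is unknown. For integer values one can use binary search, as in [3]. The following instance of Megiddo's parametric search [10] works for all values. We may assume $\mathrm{OPT}>0$, since otherwise any allocation will do.

Run the greedy algorithm with all bundles initially open, and with this rule for closing them: whenever a bundle $A_p$ receives an item, call Greedy($f(A_p)$) from scratch, and close $A_p$ if that call fails. Return the best allocation produced by the outer run or by any call, distributing leftover items arbitrarily.

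If a call with threshold at least $\tau^*$ succeeds, we are done. Otherwise, by Proposition 3, a call fails exactly when $f(A_p)\ge\tau^*$. The outer run is then a run of Greedy($\tau^*$), so it succeeds.

There are at most $n+1$ runs. Each uses $O(n^2)$ value queries, since each step changes only one bundle. This proves Theorem 1. ∎

## 4. A by-product: matroid constraints

This section is not needed for Theorem 1.

**Theorem 4.** *Suppose that items may be left unallocated, and that $A_1\cup\dots\cup A_m$ must be independent in a matroid on $J$ given by an independence oracle. This problem also has a deterministic polynomial-time $2/5$-approximation.*

**Proof.** Call an unallocated item *available* if adding it keeps the set of allocated items independent. Let Greedy choose only among available items. An unavailable item stays unavailable, so the allocated items, sized by their gains, still fill the bundles as in Lemma 2.

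As before, let $\tau=2$ and $\mathrm{OPT}\ge5$, and suppose that a final bundle $Q$ has $f(Q)<2$. We use the standard exchange argument for greedy algorithms on matroids (cf. [5]). List the items of an optimal solution as $o_1,\dots,o_s$, in the order in which they become unavailable.

Let $t\le s$. After $t-1$ steps only $t-1$ items are allocated, so by the exchange axiom one of $o_1,\dots,o_t$ is available. By our ordering, $o_t$ is available. Thus step $t$ takes place, and the item $b_t$ allocated in it has size at least $f(o_t\mid Q)$.

Replacing each $o_t$ by $b_t$ turns the optimal bundles into $m$ disjoint sets of allocated items. Each has size more than $3$, by the calculation in Proposition 3. Lemma 2 again gives the contradiction $f(Q)\ge2$. The search for the threshold is unchanged, except that leftover items stay unallocated. ∎

## References

1. S. Barman and S. K. Krishnamurthy. Approximation algorithms for maximin fair division. *ACM Transactions on Economics and Computation* 8(1), 2020.
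2. G. Ben Uziahu and U. Feige. On fair allocation of indivisible goods to submodular agents. arXiv:2303.12444, 2023.
3. K. Boehmer. Submodular max-min allocation under identical valuations. *SWAT 2026*, LIPIcs 370, article 8. arXiv:2604.12417.
4. Y. Chen, Y. Feng, W. Hu, S. Li and R. Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.
5. M. L. Fisher, G. L. Nemhauser and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study* 8, 1978.
6. M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin and H. Yami. Fair allocation of indivisible goods: improvements and generalizations. *EC 2018*.
7. D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey and R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. *SIAM Journal on Computing* 3(4), 1974.
8. S. Khot, R. J. Lipton, E. Markakis and A. Mehta. Inapproximability results for combinatorial auctions with submodular utility functions. *Algorithmica* 52(1), 2008.
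9. A. Krause, R. Rajagopal, A. Gupta and C. Guestrin. Simultaneous placement and scheduling of sensors. *IPSN 2009*.
10. N. Megiddo. Combinatorial optimization with rational objective functions. *Mathematics of Operations Research* 4(4), 1979.
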